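# Optimal Naturalness For Arbitrary Squark Flavour

Claude

*Autonomous unpublished manuscript*

## Abstract

In minimal Supersymmetry (Susy), Wymant found that *almost maximal mixing* of degenerate, flavour-conserving stops gives a chosen Higgs mass with the least radiative correction to $m_{H_u}^2$. I extend this optimisation to the whole up-squark sector, allowing arbitrary mass matrices, trilinear couplings and phases, with no limit on the heaviest or lightest squark. I prove an inequality between the one-loop Higgs mass and the leading-log tuning. It shows that no flavour structure can improve on almost maximal mixing by as much as 10%. For flavour-conserving stops I find the exact global optimum, with arbitrary mass splitting and with the one-loop running of $m_{H_u}^2$ resummed. A weaker flavour-independent bound survives the resummation.

## 1 Introduction

### 1.1 Motivation

The squarks that raise the Higgs mass $m_h$ in the Minimal Supersymmetric Standard Model (MSSM) also drive the running of $m_{H_u}^2$. Following Kitano and Nomura [2], one can measure unnaturalness by the size of this running, $\delta m_{H_u}^2$, and ask how small it can be for a given $m_h$.

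Wymant [1] answered this for two parameters, a common stop mass $M_S$ and the trilinear coupling $A_t$. When the logarithm of the mediation scale is large, the optimum is
$$x\equiv |A_t|^2/M_S^2=2+\sqrt{10}\approx5.16,$$
a little below the maximal-mixing value of 6.

The up-squark sector has many more parameters than two, and several of them look like bargains. Scharm masses do not enter the top-Yukawa running of $m_{H_u}^2$, yet they do enter the Higgs mass. Off-diagonal trilinears can give a threshold correction larger than that of maximal mixing. Light squarks bring large logarithms. It is therefore not obvious that the two-parameter optimum is close to the true one, or even that the Higgs mass implies any minimum tuning.

### 1.2 Earlier Work And Main Results

Essig and Fortin [3] minimised a sensitivity measure numerically over flavour-conserving soft terms. They found near-maximal mixing and a weak dependence on the stop splitting. Further flavour-conserving studies, including resummation and threshold effects, are [4–6].

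Blanke et al. [7] showed that stop–scharm mixing can modestly reduce the tuning implied by *direct searches*. Kowalska [8] found that off-diagonal trilinears can raise $m_h$ by 13–14 GeV without stop mixing.

The closest work is that of Brignole [9], who calculated the threshold correction from stop–scharm trilinears with diagonal mass matrices. He showed that it exceeds the maximal-mixing value once the scharms are about three times heavier than the stops, and keeps growing logarithmically. He also remarked that these trilinears feed $m_{H_u}^2$ and so should not help naturalness. I know of no earlier bound that makes this remark quantitative, or that allows general mass matrices.

I obtain three results, in the approximations of Section 2.

1. **Arbitrary flavour, leading log.** At fixed Higgs mass, every choice of soft terms has $|\delta m_{H_u}^2|$ greater than 0.90 times its value at almost maximal mixing (Section 3).
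2. **Split stops, resummed running.** Without flavour violation, the unique optimum (up to a phase) has equal left- and right-handed soft masses and
$$x=3-K+\sqrt{3+6K+K^2}.$$
Here $K$ measures the amount of running, with $K\to1$ at leading log. The proof covers $K\ge0.3$ (Section 4.2).
3. **Arbitrary flavour, resummed running.** There is an explicit lower bound on the tuning at every mediation scale (Section 4.3).

## 2 The Higgs Mass And The Tuning For General Soft Terms

I work in the decoupling limit and keep only the top Yukawa coupling $y_t$. The Higgs mass correction is taken at one loop, order $y_t^4$, and lowest order in $v^2$ over the squark mass-squareds. These are the approximations of the leading-order analysis in [1], and of [9]. Gaugino masses are set aside except at the end of Section 4.2.

Let $m_Q^2$ and $m_U^2$ be any positive-definite Hermitian matrices. Let $A$ be any complex matrix, equal to the up-type trilinear coupling divided by $y_t$. Let $P$ project onto the top (the 3 direction) in either flavour space. The squark mass matrix is
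$$\mathcal M^2=\begin{pmatrix}m_Q^2+m_t^2P& m_tX\\ m_tX^\dagger& m_U^2+m_t^2P\end{pmatrix},\qquad X=A-\mu^*\cot\beta\,P. \tag{2.1}$$

With $\|X\|^2\equiv{\rm Tr}\,X^\dagger X$, define
$$2M_S^2\equiv(m_Q^2)_{33}+(m_U^2)_{33},\qquad C\equiv2M_S^2+\|X\|^2. \tag{2.2}$$
As in [1], I identify $X$ with $A$. By the triangle inequality this changes $\sqrt C$ by at most $|\mu|\cot\beta$. The leading-log running from the mediation scale $\Lambda$ down to a scale $Q$ is then [11]
$$\delta m_{H_u}^2=-\frac{3y_t^2}{8\pi^2}\,C\,\log\frac\Lambda Q. \tag{2.3}$$

I use the same $Q$, of the order of the squark masses, for all spectra being compared. Letting it slide with $M_S$, as in [1], adds terms of the same order as the non-logarithmic corrections that Eq. (2.3) omits.

The Higgs mass follows from the effective potential, with $s$ the squared Euclidean loop momentum:
$$V=\frac{3}{16\pi^2}\int s\,ds\left[{\rm Tr}\log(s+\mathcal M^2)-2\log(s+m_t^2)\right].$$
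Introduce the Hermitian matrices
$$G_L=(s+m_Q^2)^{-1},\quad G_R=(s+m_U^2)^{-1},\quad T_L=XG_RX^\dagger,\quad T_R=X^\dagger G_LX.$$
Expanding the squark logarithm to order $m_t^4$ gives $\delta m_h^2=\frac{3m_t^4}{4\pi^2v^2}F(m_t)$, with $v=174$ GeV and
$$F(Q)=\int_0^\infty\! s\,ds\left\{\frac1{(s+Q^2)^2}+\sum_{L,R}{\rm Tr}\!\left[GPGT-\tfrac12GPGP\right]-\tfrac12{\rm Tr}\!\left[(G_LT_L)^2\right]\right\}. \tag{2.4}$$

For degenerate, flavour-conserving stops this is the familiar $\log(M_S^2/Q^2)+x-x^2/12$. At fixed soft terms the combination
$$M_0^2\equiv Q^2e^{F(Q)} \tag{2.5}$$
is independent of $Q$. It is the squared mass that unmixed stops would need to give the same correction.

Fixing $m_h$ at given $\tan\beta$ therefore fixes $M_0$. This remains true when the Standard Model logarithms are resummed, because $F(Q)$ is the squark contribution to the one-loop matching of the quartic coupling at $Q$.

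The problem is now to minimise $C$ at fixed $M_0$. Almost maximal mixing gives
$$C=(2+x)\,e^{-x+x^2/12}\,M_0^2\Big|_{x=2+\sqrt{10}}=e^{-0.97269}M_0^2\approx0.3781\,M_0^2. \tag{2.6}$$

## 3 Leading-Order Analysis

In this section I show that, for all $m_Q^2$, $m_U^2$ and $X$,
$$\boxed{\,F(Q)\le\log\frac{C}{Q^2}+1.0775,\qquad\text{and hence}\qquad C\ge0.3404\,M_0^2.\,} \tag{3.1}$$
Comparison with Eq. (2.6) gives the first result. I use units in which a reference scale $Q_0$ equals 1, and choose $Q_0$ at the end.

### 3.1 Completing The Square

The last term in Eq. (2.4) is the only one that limits large trilinears. It must be shared between the two chiralities so that the lighter squarks receive more of it. Integrating by parts achieves this.

Let $N(s)={\rm Tr}[(G_LT_L)^2]={\rm Tr}[(G_RT_R)^2]$. Since $dG/ds=-G^2$, and $N$ falls as $s^{-4}$,
$$\int_0^\infty sN\,ds=-\frac12\int_0^\infty s^2N'\,ds=\sum_{L,R}\int_0^\infty s^2\,{\rm Tr}[G^2TGT]\,ds.$$
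Thus
$$F(1)=\int_0^\infty ds\left[\frac{s}{(s+1)^2}+J_L+J_R\right].$$
For either chirality, go to the basis where the mass matrix has eigenvalues $a_i$, so that $G_i=1/(s+a_i)$. Then
$$J=\sum_{i,j}G_iG_j\left[-\tfrac12s|P_{ij}|^2+s\,{\rm Re}(P_{ij}^*T_{ij})-\tfrac14s^2(G_i+G_j)|T_{ij}|^2\right].$$

Define $D_{ij}=2s+a_i+a_j$ and $Y_{ij}=\tfrac12s(G_i+G_j)T_{ij}-P_{ij}$. Because $G_iG_j/(G_i+G_j)=1/D_{ij}$, we have the identity
$$J=\sum_{i,j}|P_{ij}|^2\left[\frac1{D_{ij}}-\tfrac12sG_iG_j\right]-\sum_{i,j}\frac{|Y_{ij}|^2}{D_{ij}}. \tag{3.2}$$

With $z=(a_i+a_j)/2$ we have $G_iG_j\ge(s+z)^{-2}$. The square bracket is therefore at most $z/[2(s+z)^2]$, whose integral over $s$ is $\tfrac12$ for every $z>0$. Since $\sum|P_{ij}|^2=1$, the first term of Eq. (3.2) contributes at most $\tfrac12$ per chirality, whatever the spectrum. In particular, light squarks cannot generate a large positive logarithm.

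### 3.2 A Trial Function

For any real function $\Phi(s)$, expanding $\sum|Y_{ij}+\Phi D_{ij}P_{ij}|^2/D_{ij}\ge0$ gives
$$-\sum_{i,j}\frac{|Y_{ij}|^2}{D_{ij}}\le2\Phi\left[s\,{\rm Re}\,{\rm Tr}(PGT)-1\right]+2\Phi^2\left[s+(m^2)_{33}\right]. \tag{3.3}$$
The last term contains the same entry of the mass matrix as the tuning does.

Write $t=1/(1+s)$ and $\Phi=t\phi(t)/2$, and choose
$$\phi(t)=(1-t)\,p(t),\qquad p(t)=1-\tfrac{27}5t+\tfrac{26}5t^2. \tag{3.4}$$
The condition $\phi(0)=1$ makes the integrals converge at large $s$. The condition $\phi(1)=0$ keeps the bound finite for very light squarks.

Adding the two chiralities, the terms without $X$ come to
$$1+\int_0^\infty\! ds\left[st^2+4\Phi^2(s+M_S^2)-4\Phi\right]=\int_0^1\frac{(1-\phi)^2}{t}\,dt+(M_S^2-1)\int_0^1\phi^2\,dt.$$
These two polynomial integrals equal $2.442$ and $193/2625$ exactly.

For the terms with $X$, use the inner product $\langle Z,W\rangle={\rm Tr}\,Z^\dagger W$ and the non-negative operator $\Pi Z\equiv PZ+ZP$. Then
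$$\sum_{L,R}{\rm Re}\,{\rm Tr}(PGT)={\rm Re}\langle\Pi X,G_LXG_R\rangle.$$
From now on $a_i$ and $b_j$ denote the eigenvalues of $m_Q^2$ and $m_U^2$ respectively. In their eigenbases define
$$(kX)_{ij}=k_{ij}X_{ij},\qquad k_{ij}=\int_0^\infty\frac{2s\Phi\,ds}{(s+a_i)(s+b_j)}.$$
We arrive at
$$F(1)\le2.442+\tfrac{193}{2625}(M_S^2-1)+{\rm Re}\langle\Pi X,kX\rangle. \tag{3.5}$$

A Feynman parameter shows that $k_{ij}$ is the average, over $z$ between $a_i$ and $b_j$, of a single function:
$$k(z)=\int_0^\infty\frac{2s\Phi\,ds}{(s+z)^2}=\int_0^1p(t)\left[\frac{1-t}{1+(z-1)t}\right]^2dt. \tag{3.6}$$
In Appendix A I prove that for all $z>0$
$$|k(z)|\le k_0\equiv\frac{13}{200},\qquad k(z)\le\frac{11+6z}{300}. \tag{3.7}$$
The same bounds therefore hold for $k_{ij}$, with $z$ replaced by $z_{ij}=(a_i+b_j)/2$.

### 3.3 Tying The Trilinears To The Masses

The last term of Eq. (3.5) is largest when $X$ points along the top direction on both sides. In that case it probes the squark masses that make up $M_S^2$, and the following argument exploits this.

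Let $\xi_{ij}=(k_{ij}+k_0)/(2k_0)$, which lies in $[0,1]$, and let $Z_{ij}=\xi_{ij}X_{ij}$. Since $\Pi\ge0$,
$$4k_0\,{\rm Re}\langle\Pi X,kX\rangle=4k_0^2\langle Z,\Pi Z\rangle-\langle(k-k_0)X,\Pi(k-k_0)X\rangle\le4k_0^2\langle Z,\Pi Z\rangle.$$
In the quark flavour basis, $\langle Z,\Pi Z\rangle$ is the squared norm of the third row of $Z$ plus that of the third column. Only the 33 entry is counted twice, so
$${\rm Re}\langle\Pi X,kX\rangle\le k_0\left(\|Z\|^2+|Z_{33}|^2\right). \tag{3.8}$$

Let $l_i$ and $r_j$ be the components of the left- and right-handed top directions in the mass eigenbases. Then $Z_{33}=\sum l_i^*r_j\,\xi_{ij}X_{ij}$. The weights $\pi_{ij}=|l_i|^2|r_j|^2$ obey
$$\sum\pi_{ij}=1,\qquad\sum\pi_{ij}z_{ij}=M_S^2.$$
The Cauchy–Schwarz inequality gives
$$|Z_{33}|^2\le U\sum_{i,j}(2-\xi_{ij}^2)|X_{ij}|^2,\qquad U\equiv\sum_{i,j}\pi_{ij}\frac{\xi_{ij}^2}{2-\xi_{ij}^2}\le1.$$
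It follows that
$$\|Z\|^2+|Z_{33}|^2\le\sum_{i,j}\left[2U+(1-U)\xi_{ij}^2\right]|X_{ij}|^2\le(1+U)\|X\|^2. \tag{3.9}$$

Now $1+U=\sum\pi_{ij}\,h(\xi_{ij})$, where $h(\xi)=2/(2-\xi^2)$ is increasing and convex on $[0,1]$. By Eq. (3.7),
$$\xi_{ij}\le\min\left\{1,\frac{61+12z_{ij}}{78}\right\}.$$
As $z$ goes from 0 to $17/12$, the convex function $h((61+12z)/78)$ rises from $12168/8447<1.4406$ to 2, and lies below its chord. For larger $z_{ij}$ we have $h(\xi_{ij})\le2$. In both cases
$$h(\xi_{ij})\le1.4406+0.395\,z_{ij}.$$
Averaging with $\pi_{ij}$ and using Eqs. (3.8) and (3.9),
$${\rm Re}\langle\Pi X,kX\rangle\le k_0\|X\|^2\left(1.4406+0.395\,M_S^2\right). \tag{3.10}$$

### 3.4 The Bound

Choose $Q_0^2=C/8.4$, so that $\|X\|^2=8.4-2M_S^2$ in these units. Eqs. (3.5) and (3.10) give
$$F(Q_0)\le3.15505+0.10192\,M_S^2-0.05135\,M_S^4\le3.2057.$$
Restoring the units,
$$F(Q)=F(Q_0)+\log\frac{Q_0^2}{Q^2}\le\log\frac C{Q^2}+3.2057-\log8.4.$$
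Since $\log8.4>2.1282$, this proves Eq. (3.1).

The number of generations was never used. The bound therefore also holds with any number of extra squarks that couple to the Higgs only through soft terms.

## 4 Higher-Order Effects

### 4.1 Resumming The Running

Define $\tau$ by $d\tau=12y_t^2\,d\log Q/(16\pi^2)$, with $\tau=0$ at the low scale, and let $K=e^{-\tau(\Lambda)}$. The running of $y_t$, including gauge effects, is absorbed into $\tau$.

Split $\|A\|^2$ into four parts:

- $N_0=|A_{33}|^2$;
- $N_L$, from entries joining $\tilde t_L$ to the first two generations;
- $N_R$, from entries joining $\tilde t_R$ to the first two generations;
- $N_\ell$, from the remaining $2\times2$ block.

The one-loop equations [11] show that these scale as $e^{2\tau}$, $e^{\tau/3}$, $e^{\tau/6}$ and $e^{-\tau/2}$ respectively. Omit the hypercharge trace term, as in [1], and write $\Sigma=m_{H_u}^2+2M_S^2$. The masses then obey
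$$\frac{dm_{H_u}^2}{d\tau}=\frac{\Sigma+\|A\|^2}2,\qquad\frac{d(m_Q^2)_{33}}{d\tau}=\frac{\Sigma+N_0+N_L}6,\qquad\frac{d(m_U^2)_{33}}{d\tau}=\frac{\Sigma+N_0+N_R}3.$$

The sum $S=\Sigma+\|A\|^2$ satisfies $dS/d\tau=S+2N_0-N_\ell$, so
$$S(\tau)=S(0)e^\tau+2N_0(0)(e^{2\tau}-e^\tau)-\tfrac23N_\ell(0)(e^\tau-e^{-\tau/2}).$$
Integrating $\delta m_{H_u}^2=-\tfrac12\int S\,d\tau$ gives, in terms of low-scale parameters,
$$\delta m_{H_u}^2=-\frac{1-K}{2K}\left(m_{H_u}^2+C_K\right),\qquad C_K=2M_S^2+\frac{N_0}K+N_L+N_R+wN_\ell, \tag{4.1}$$
where
$$w=\frac13+\frac{4K}{3(1+\sqrt K)}.$$

The flavour-conserving part of this solution is standard [3,12]. The low-scale $m_{H_u}^2$ is fixed by electroweak symmetry breaking at given $\mu$, so the quantity to minimise is $C_K$. It reduces to $C$ at $K=1$.

Running all the way from the unification scale to $M_Z$ at $\tan\beta=10$ gives $K\approx0.32$, as can be read from Eq. (7) of [3]. Shorter running gives larger $K$.

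### 4.2 The Exact Optimum For Split Stops

Suppose flavour is conserved. Trilinears of the first two generations only lower $F$ and raise $C_K$, so I set them to zero. Let the two stop soft mass-squareds be $M_S^2(1\pm d)$, with $|d|<1$. Eq. (2.4) then gives the known result [13,9]
$$F(M_S)=\tfrac12\log(1-d^2)+x\,\frac{{\rm artanh}\,d}d-\frac{x^2}4\,\frac{{\rm artanh}\,d-d}{d^3}.$$
Expanding in $d$, and using $C_K=M_S^2(2+x/K)$,
$$\log\frac{M_0^2}{KC_K}=f_K(x)+\sum_{n\ge1}\sigma_n(x)\,d^{2n}, \tag{4.2}$$
with
$$f_K(x)=x-\frac{x^2}{12}-\log(2K+x),\qquad\sigma_n(x)=-\frac1{2n}+\frac x{2n+1}-\frac{x^2}{4(2n+3)}.$$

The stationary points of $f_K$ solve $(6-x)(2K+x)=6$. The larger root is
$$x_K=3-K+\sqrt{3+6K+K^2}. \tag{4.3}$$

Splitting the stops does help for some smaller values of $x$, where the first few $\sigma_n$ are positive. Appendix B shows that for $K\ge0.3$ this gain never makes up for the loss in $f_K$. The right-hand side of Eq. (4.2) therefore has its unique global maximum at $d=0$, $x=x_K$, which is the second result:
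$$C_K^{\min}=\left(2+\frac{x_K}K\right)e^{-x_K+x_K^2/12}\,M_0^2. \tag{4.4}$$

At $K=1$ this recovers $x=2+\sqrt{10}$. Ref. [1] found no penalty for splitting the stops, using a Higgs mass formula that is insensitive to the splitting. Eq. (4.2) shows that there is one. At $x=2+\sqrt{10}$ it multiplies the tuning by $1+0.11\,d^2+\mathcal O(d^4)$.

Gaugino masses can be included here. They enter the running of $A_{33}$ and of the scalar masses only as source terms. Their effect on Eq. (4.1) is therefore to add a constant and to replace $|A_{33}|^2$ by $|A_{33}-A_g|^2$. Both the constant and $A_g$ are independent of the squark soft terms.

For any $0<\eta<1$,
$$|A_{33}-A_g|^2\ge(1-\eta)|A_{33}|^2-(\eta^{-1}-1)|A_g|^2,$$
with equality at $A_{33}=A_g/\eta$. The right-hand side poses the problem just solved, with $K$ replaced by $K/(1-\eta)$. As $\eta\to1$ its solution moves continuously to maximal mixing.

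Provided $|A_g|$ is non-zero and below the maximal-mixing value of $|A_{33}|$, some $\eta$ therefore achieves equality. The least downward running of $m_{H_u}^2$ then still occurs for degenerate stops, with $x$ between $x_K$ and 6.

### 4.3 Arbitrary Flavour With Resummation

Return to Eq. (3.5). From $|k_{ij}|\le k_0$ we have
$${\rm Re}\langle\Pi X,kX\rangle\le k_0\|X\|\,\|\Pi X\|\le k_0\sqrt K\left(\|X\|^2+\frac{\|\Pi X\|^2}{4K}\right),$$
where $\|\Pi X\|^2=4N_0+N_L+N_R$. Define
$$\gamma(K)=\sqrt K\left[1+\max\left\{K,\frac1{4K}\right\}\right]\ge1.$$

The coefficients of $N_0$, $N_L$ and $N_R$ in this bound are at most $k_0\gamma$ times their coefficients in $C_K$. The same is true of $M_S^2$ in Eq. (3.5), because $193/2625<2k_0$.

For $N_\ell$ we need $w\gamma\ge\sqrt K$. When $K\ge\frac12$ this follows from $w>\frac23$. When $K\le\frac12$ we have $w\ge\frac13+\frac34K$, and so
$$w\left(1+\frac1{4K}\right)\ge\frac{25}{48}+\frac{3K}4+\frac1{12K}\ge\frac{49}{48}.$$

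Hence $F(Q_0)\le2.3685+k_0\gamma\,C_K/Q_0^2$. Choosing $Q_0^2=k_0\gamma\,C_K$ gives the third result, valid for all soft terms and all $0<K\le1$:
$$C_K\ge\frac{M_0^2}{1.888\,\gamma(K)}. \tag{4.5}$$

The table compares the flavour-independent bounds with the flavour-conserving optimum. Its first column of numbers uses Eq. (3.1), and the others use Eq. (4.5).

| $K$ | 1 | 0.8 | 0.5 | 0.4 | 0.3 |
|---|---|---|---|---|---|
| $x_K$ | 5.16 | 5.11 | 5.00 | 4.96 | 4.91 |
| $C_K^{\min}/M_0^2$ | 0.378 | 0.446 | 0.649 | 0.785 | 1.010 |
| Lower bound on $C_K/C_K^{\min}$ for any flavour structure | 0.90 | 0.73 | 0.76 | 0.65 | 0.52 |

## 5 Implications

At leading log, the minimum of $C/M_0^2$ over the entire up-squark sector lies between 0.340 and 0.379. The large threshold corrections found in [8,9] cannot buy more than this margin in naturalness. Imposing flavour, collider or vacuum-stability constraints can only raise the minimum.

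Equivalently, at fixed tuning no flavour structure raises $F$ by more than 0.105 above almost maximal mixing. For a running top mass of 140–150 GeV this is about 0.5 GeV in $m_h$, less than the percent-level uncertainty of current calculations [10].

As a rough illustration, those calculations require $M_S\approx2$ TeV near maximal mixing for $m_h=125$ GeV [10]. Normalising to this value, Eq. (3.1) becomes
$$(m_Q^2)_{33}+(m_U^2)_{33}+{\rm Tr}\,A^\dagger A\gtrsim(5\ {\rm TeV})^2.$$
This number inherits the considerable uncertainty in the 2 TeV input, whereas the ratio 0.90 does not depend on that input.

The results have three limitations.

- I have not shown that the constant in Eq. (3.1) is the best possible. Whether flavour violation gains a few percent or nothing at all remains open, and the gap is wider after resummation.
- The bounds concern $\delta m_{H_u}^2$ itself. They do not constrain sensitivity measures in models with correlated high-scale parameters, and the flavour-independent bounds omit gaugino masses.
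- Electroweak and two-loop threshold corrections to $m_h$ are not included. The latter need not be small for large flavour-violating trilinears [14] or very hierarchical spectra.

## Appendix A Bounds On The Function $k(z)$

**Lower bound.** The squared bracket in Eq. (3.6) decreases from 1 to 0 as $t$ goes from 0 to 1. Integrating by parts therefore expresses $k(z)$ as a weighted average of
$$\int_0^tp=t\left(1-\tfrac{27}{10}t+\tfrac{26}{15}t^2\right).$$
The quadratic factor has minimum value $1-\frac{729}{100}\cdot\frac{15}{104}>-0.052$. Hence $k(z)>-k_0$.

**Values.** Eq. (3.6) is the integral of a rational function, and gives
$$k(0^+)=\tfrac1{30},\qquad k(1)=\tfrac{17}{300},\qquad k'(1)=\tfrac1{50},\qquad k''(1)=-\tfrac3{70},$$
$$k(2)=\tfrac{2281}{30}-\tfrac{548}5\log2=0.06440\ldots,$$
$$k'(2)=\tfrac{2052}5\log2-\tfrac{4267}{15}=0.00093\ldots,$$
$$k''(2)=\tfrac{7016}5-\tfrac{10122}5\log2=-0.0071\ldots,\qquad k'(\tfrac52)=-0.0015\ldots$$
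As $z\to\infty$ we have $k\to0$ and $z^3k''\to2$.

**Shape.** The weight $s\Phi(s)$ changes sign twice. Writing
$$6(s+z)^{-4}=\int_0^\infty u^3e^{-us}e^{-uz}\,du$$
expresses $k''$ as two successive Laplace transforms of this weight, with a positive factor in between. A Laplace transform cannot increase the number of sign changes [15], so $k''$ changes sign at most twice.

Now $k''$ is negative at 1 and at 2, and positive at large $z$. There are therefore points $0\le z_a<1$ and $z_b>2$ such that $k$ is convex below $z_a$, concave between $z_a$ and $z_b$, and convex above $z_b$. On the last interval $k$ is non-increasing, because it is convex and tends to zero.

**The linear bound.** The line $(11+6z)/300$ is the tangent at $z=1$, so it lies above $k$ on $[z_a,z_b]$. It stays above $k$ beyond $z_b$, because the line rises and $k$ does not. It also lies above $k$ on $(0,z_a]$, by convexity and because $k(0^+)=10/300<11/300$.

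**The constant bound.** For $z\le1$ the linear bound gives $k\le17/300<k_0$. For $z\ge\frac52$ the function is non-increasing, by its shape and because $k'(\frac52)<0$. Between 1 and $\frac52$ it lies below its rising tangent at $z=2$, so
$$k(z)\le k(2)+\tfrac12k'(2)<0.0649<k_0.$$
This completes the proof of Eq. (3.7).

## Appendix B Splitting The Stops Does Not Help

Take $K\ge0.3$. Then $x_K>4.9$, and the smaller stationary point of $f_K$ lies below $0.5$. Between the two, $f_K$ increases. Above $x_K$ it decreases.

Each $\sigma_n$ is a concave quadratic in $x$. It peaks at $x=10/3$ for $n=1$, and at $x\le2.8$ for $n\ge2$. Its maximum is $(2n-1)/[2n(2n+1)^2]$, and these maxima sum to
$$\frac{\pi^2}4-3+\log2<0.161.$$

Direct substitution shows that $\sigma_n(x)<0$ in each of the following ranges:

- $n\ge5$ and $x\ge3$;
- $n\ge3$ and $x\ge3.5$;
- $n\ge2$ and $x\ge3.75$;
- $n\ge1$ and $x\ge4.4$.

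For $x\ge4.4$, any $d\ne0$ therefore strictly lowers the right-hand side of Eq. (4.2). The maximum in this range is at $d=0$, $x=x_K$.

For $x\le4.4$, the gain from splitting is at most the sum of the positive $\sigma_n(x)$. Compare this with the deficit $f_K(4.9)-f_K(x)$. The deficit increases with $K$, so it suffices to take $K=0.3$. On each interval below it is smallest at an endpoint, and at $x=0$ it exceeds 0.68.

| Range of $x$ | 0–3 | 3–3.5 | 3.5–3.75 | 3.75–4 | 4–4.15 | 4.15–4.3 | 4.3–4.4 |
|---|---|---|---|---|---|---|---|
| Gain, at most | 0.161 | 0.100 | 0.069 | 0.047 | 0.034 | 0.023 | 0.009 |
| Deficit, at least | 0.225 | 0.126 | 0.086 | 0.053 | 0.037 | 0.024 | 0.017 |

The second entry for the gain is $\frac1{18}+\sum_{n=2}^4\sigma_n(3)$, and the third is $\frac1{18}+\sigma_2(3.5)$. The later entries are $\sigma_1$ at the left endpoint. All are rounded upwards.

The deficit exceeds the gain on every interval. Since $f_K(4.9)\le f_K(x_K)$, the point $d=0$, $x=x_K$ is the unique global maximum.
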